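\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\len}{len}

\begin{document}
\title{The $C^m$ Whitney Extension Problem for Horizontal Curves in Carnot Groups of Arbitrary Step}
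\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no Borel condition solves the Whitney extension problem for horizontal curves in general Carnot groups. In free Carnot groups of large rank and step, and for every $1\le m\le\infty$, the jets on a certain convergent sequence that extend to $C^m$ horizontal curves form a complete analytic set. For $2\le m<\infty$, semialgebraic conditions already fail in step $3$. The obstruction comes from abnormal curves: in every Carnot group we prove an explicit $C^m$ Whitney extension theorem away from an algebraic set of abnormal jets, whose codimension tends to infinity with $m$.
\end{abstract}

\section{Introduction}

Whitney's extension theorem \cite{W} decides whether values and derivatives prescribed on a compact set $K\subseteq\R$ come from a $C^m$ function. This happens exactly when the Taylor remainders of the data decay at the right rate, see Theorem~\ref{whitney}. A question about the existence of a function is thus replaced by an explicit condition on the data. The Whitney extension problem for horizontal curves asks for such a condition when the data take values in a Carnot group and the extension has to be horizontal.

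For $m=1$, Zimmerman \cite{Z1} solved this problem in the Heisenberg groups. Juillet and Sigalotti \cite{JS} showed that the natural first order condition is sufficient precisely in the pliable Carnot groups, and Sacchelli and Sigalotti \cite{SS} studied it in sub-Riemannian manifolds. Outside the pliable class, Speight and Zimmerman obtained extensions for restricted sets of directions \cite{SZ2} and constructed a Lipschitz curve that is purely unrectifiable by smooth horizontal curves \cite{SZ3}. These works show that one particular condition can fail. They leave open whether another condition can take its place.

For $m\ge2$, Pinamonti, Speight and Zimmerman \cite{PSZ} solved the problem in the Heisenberg group by means of an area/velocity ($A/V$) condition. Versions in that group for other regularity classes, and for data without derivatives, are in \cite{SZ1,PSZ2,Z2,DIZ}. As a step towards general Carnot groups, Shibahara \cite{Sh} treated the free groups of step $2$. There the componentwise $A/V$ condition is not sufficient, and he found a stronger one that is. One might therefore expect each Carnot group to have its own $A/V$ condition, more intricate as the step grows.

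Our main result, Theorem~\ref{main}, shows that this is false, and that no Borel condition of any other form can work either. In every free Carnot group of sufficiently large rank and step, and for every $1\le m\le\infty$, there is a compact set $K$ with one limit point on which \emph{the extendable jets form a complete analytic set, and hence are not a Borel set}. The same holds if only values are prescribed. So extendability cannot be characterized by inequalities between Borel functions of the data, combined through countably many limits and suprema. Deciding it is as hard as deciding whether a countable tree has an infinite branch.

Conditions of the kind used so far break down much earlier. Those of \cite{W,PSZ,Sh} can be written with polynomial inequalities and quantifiers over real numbers. Theorem~\ref{stepthree} shows that, for $2\le m<\infty$, no such condition exists in the free group of step $3$ with three generators.

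We then show that the obstruction is confined to abnormal curves. We define an $A/V$ condition in an arbitrary Carnot group, using the horizontal lift of a Taylor polynomial. It is always necessary. Together with Whitney's condition it is also sufficient, provided the data are nondegenerate at the limit points of $K$ (Theorem~\ref{extension}). Degenerate jets satisfy the equations of abnormal curves to order $m$, and they form an algebraic set whose codimension tends to infinity with $m$ (Proposition~\ref{generic}). For $m=\infty$ only the formal Goh abnormal curves have to be excluded. In step $2$ no jet is degenerate, so the settings of \cite{PSZ,Sh} are included. In higher step and for small $m$, every jet may be degenerate.

To prove Theorem~\ref{main} we force each extension to solve a polynomial differential system that searches a tree for a branch. The main difficulty is that the endpoint of a horizontal curve records many integrals of the search, while the data must be chosen without knowing the branch. We overcome this with further solutions of the same system that cancel those integrals.

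Several ingredients have precedents. Hakavuori \cite{Ha} lifted trajectories of polynomial differential equations to abnormal curves, and \L ojasiewicz and Sussmann \cite{LS} found reachable sets that are not subanalytic. Our search uses sines to detect integers, as in \cite{Ri}, and is modelled on the fact that sets of asymptotic values need not be Borel \cite{He}. Lemma~\ref{group} adapts a standard argument on algebraic groups \cite[Proposition~2.2]{Bo}. In the extension theorem, the split into linear and quadratic corrections comes from \cite{PSZ}, and the linear algebra in Lemma~\ref{loops} comes from \cite{Sh}. Nondegenerate jets are variants of the regular jets of \cite{Gr,dPS}. For the role of the Goh condition see \cite{AS,SS}.

Section~\ref{prelim} collects background material. Section~\ref{secthree} gives the counterexample in step $3$, and Section~\ref{secborel} proves the main theorem. In Section~\ref{secnec} we state the extension theorem and prove necessity. Sufficiency is proved in Section~\ref{secsuff}.

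\section{Preliminaries}\label{prelim}

\subsection{The Classical Whitney Extension Theorem}
Throughout, $K\subseteq\R$ is nonempty and compact, and $1\le m\le\infty$. An index $k\le m$ is always finite. A \emph{gap} of $K$ is the closure of a bounded component of $\R\setminus K$. For continuous vector valued functions $(F^k)_{0\le k\le m}$ on $K$ and finite $n\le m$, put
\[
T_a^nF(t):=\sum_{k=0}^n\frac{F^k(a)}{k!}(t-a)^k .
\]
We call $(F^k)$ a \emph{Whitney field of class $C^m$} if, for all $k\le n\le m$, we have $F^k(b)-D^kT^n_aF(b)=o(|b-a|^{n-k})$ uniformly for $a,b\in K$.

\begin{theorem}[\cite{W}]\label{whitney}
There is a $C^m$ function $y$ on $\R$ with $D^ky|_K=F^k$ for all $k\le m$ if and only if $(F^k)$ is a Whitney field of class $C^m$.
\end{theorem}

\subsection{Carnot Groups}
Let $\G$ be a Carnot group of rank $r$ and step $s\ge2$, with Lie algebra $\g=V_1\oplus\dots\oplus V_s$. We identify $\G$ with $\g$ through the exponential map. Then the product is polynomial, the identity is $0$, and $g^n=ng$. Put $\g':=V_2\oplus\dots\oplus V_s$ and $\g'':=V_3\oplus\dots\oplus V_s$, and let $\pr:\G\to V_1$ be the projection. Fix a basis adapted to the layers, starting with a basis $X_1,\dots,X_r$ of $V_1$. We use the corresponding maximum norm on vectors and the dual norm on covectors.

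For $x\in C^1([a,b],V_1)$, let $\Gamma_x$ solve $\Gamma_x^{-1}\Gamma_x'=x'$ with $\Gamma_x(a)=0$, and put
\[
\Hol(x):=\Gamma_x(b),\qquad \len(x):=\int_a^b|x'| .
\]
The \emph{$C^m$ horizontal curves} are the curves $g\Gamma_x$ with $g\in\G$ and $x\in C^m$. A \emph{lift} of $x$ is a horizontal curve whose projection is $x$. The holonomy $\Hol(x)$ is invariant under increasing reparametrization and multiplicative under concatenation. Its $V_j$ component is a $j$-fold iterated integral, and hence a bounded $j$-linear expression in $x'\in L^1$ \cite{Ch}. The first two components are $x(b)-x(a)$ and $\frac12\int_a^b[x-x(a),x']$. We also have
\begin{equation}\label{ad}
\tfrac{d}{dt}\Ad_{\Gamma_x(t)}=\Ad_{\Gamma_x(t)}\ad_{x'(t)} .
\end{equation}

For $w\in C^1([a,b],V_1)$ with $w(a)=w(b)=0$, define $\Psi_x(w):=\Hol(x+w)\Hol(x)^{-1}\in\g'$ and
\[
\cL_xw:=\int_a^b\Ad_{\Gamma_x}w'=\int_a^b\Ad_{\Gamma_x}[w,x'],\qquad Q(w):=\frac12\int_a^b[w,w'] .
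\]
The two formulas for $\cL_x$ agree by \eqref{ad}. We use the second one to define $\cL_xw$ for every bounded measurable $w$.

\begin{lemma}\label{expansion}
There is $C=C(\G)$ with the following property. Suppose that $x,w,\tilde w$ have length at most $1$ and that $w,\tilde w$ vanish at $a$ and $b$. Then $R_x(w):=\Psi_x(w)-\cL_xw-Q(w)$ lies in $\g''$, and
\begin{align}
|R_x(w)|&\le C(\len x+\len w)(\len w)^2,\label{rem}\\
|\Psi_x(w+\tilde w)-\Psi_x(w)-\cL_x\tilde w|&\le C(\len w+\len\tilde w)\len\tilde w.\label{remtwo}
\end{align}
\end{lemma}
\begin{proof}
By the Baker--Campbell--Hausdorff formula, the $V_j$ component of $\Psi_x(w)$ is a sum of bounded $j$-linear terms, each argument of which is $x'$ or $w'$. The terms without $w'$ cancel, since $\Psi_x(0)=0$. The terms with one $w'$ form the derivative at $w=0$. This derivative is $\cL_xw$, because $\eta:=(\partial_\epsilon|_{\epsilon=0}\Gamma_{x+\epsilon w})\Gamma_x^{-1}$ satisfies $\eta'=\Ad_{\Gamma_x}w'$. The term in $V_2$ with two $w'$ is $Q(w)$. All remaining terms have $j\ge3$ and contain $w'$ at least twice, which gives \eqref{rem}. Each term on the left of \eqref{remtwo} contains $\tilde w'$ and at least one more argument $w'$ or $\tilde w'$.
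\end{proof}

We write $\F_{r,s}$ for the free Carnot group of rank $r$ and step $s$. Every linear map of its first layer extends to an endomorphism of the group.

\begin{lemma}\label{signature}
Let $\alpha$ be a $1$-form on $V_1$ with polynomial coefficients of degree less than $k$. Let $\gamma:[a,b]\to\F_{r,s}$ be a $C^1$ horizontal curve and $x=\pr\gamma$. If $s\ge k$, then $\int_x\alpha$ is a fixed polynomial in $\gamma(a)$ and $\gamma(b)$. If $s\ge2k+1$, the same is true of
\[
\int_a^b\Big(\int_{x|_{[a,t]}}\alpha\Big)^2x_1'(t)\,dt .
\]
\end{lemma}
\begin{proof}
The iterated integrals of $x$ of order at most $s$ are polynomials in $\Hol(x)=\gamma(a)^{-1}\gamma(b)$, see \cite{Ch}. A product of iterated integrals of orders $i$ and $j$ is a sum of iterated integrals of order $i+j$. After expanding $\alpha$ around $x(a)$, the two expressions therefore become combinations of iterated integrals of order at most $k$ and $2k+1$, with coefficients polynomial in $x(a)$.
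\end{proof}

\subsection{Jets With Values in a Carnot Group}
\begin{definition}
A \emph{jet of order $m$ on $K$} is a family $F=(f,(F^k)_{1\le k\le m})$ of continuous maps $f:K\to\G$ and $F^k:K\to V_1$. We put $F^0:=\pr f$. The jet is \emph{extendable} if some $C^m$ horizontal curve $\gamma:\R\to\G$ satisfies $\gamma|_K=f$ and $D^k(\pr\gamma)|_K=F^k$ for all $k\le m$.
\end{definition}

In \cite{PSZ,Sh} the derivatives of the vertical coordinates are prescribed as well. Horizontality expresses them as polynomials in $f$ and the $F^k$, so nothing is lost by omitting them.

With uniform convergence of each component, the jets form a Polish space $\mathcal J^m(K)$. The set $\mathcal E^m(K)$ of extendable jets is a continuous image of the Polish space of $C^m$ horizontal curves. It is therefore analytic.

\subsection{Two Facts From Logic}
A \emph{tree} is a nonempty set $\T$ of finite sequences of natural numbers, called nodes, that is closed under taking initial segments. We write $|\nu|$ for the length of a node. Two nodes are \emph{adjacent} if one is obtained from the other by adding one entry at the end. A tree is \emph{ill-founded} if it has an infinite branch. The trees form a compact metrizable space, with the topology of pointwise convergence of indicator functions.

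\begin{theorem}[{\cite[Theorem~27.1]{Ke}}]\label{trees}
The set of ill-founded trees is complete analytic: it is analytic, and every analytic subset of the Baire space is its preimage under a continuous map. In particular, it is not Borel.
\end{theorem}

We call a subset of $\R^n$ \emph{definable} if it is described by a formula built from polynomial equations and inequalities with real coefficients and the relation $t\in2^{\mathbb Z}$, using logical connectives and quantifiers over real numbers.

\begin{theorem}[\cite{vdD}, see also \cite{Mi}]\label{dries}
Every definable subset of $\R$ is the union of an open set and finitely many discrete sets. In particular, $\mathbb Q$ is not definable.
\end{theorem}

\section{A Natural Question and a Counterexample in Step 3}\label{secthree}

\subsection{A Question Motivated by Step 2}
For finite $m$, call a condition on $(K,F)$ \emph{elementary} if it is a sentence built from polynomial equations and inequalities with real coefficients, the relation $t\in K$ and the coordinates of $F(t)$ for $t\in K$, using logical connectives and quantifiers over real numbers. Being a Whitney field is elementary. So are the $A/V$ conditions of \cite{PSZ,Sh}, because for a polynomial $p$ of bounded degree $\int_a^b|p|$ is a semialgebraic function of $a$, $b$ and the coefficients of $p$. These conditions also define Borel subsets of $\mathcal J^m(K)$.

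\begin{question}\label{question}
Let $\G$ be a Carnot group.
\begin{enumerate}
\item Is extendability equivalent to an elementary condition?
\item Is $\mathcal E^m(K)$ a Borel set for every $K$?
\end{enumerate}
\end{question}

\subsection{A Counterexample in Step 3}
\begin{theorem}\label{stepthree}
Let $r\ge3$, $s\ge3$ and $2\le m<\infty$. No elementary condition characterizes the extendable jets of order $m$ in $\F_{r,s}$.
\end{theorem}
\begin{proof}
Let $K:=\{0\}\cup\{2^{-n}:n\ge0\}$. Let $\Lambda_t$ be the endomorphism that multiplies $X_1$ by $t$, $X_2$ by $t^2$ and the other generators by $t^{m+1}$. For $g\in\F_{r,s}$ with $\pr g=X_1+\frac12X_2$, let $F_g$ be the jet on $K$ with $f(t)=\Lambda_tg$ whose components $F^k$ are the derivatives of $tX_1+\frac12t^2X_2$. Let $Z$ be the set of $g$ for which $F_g$ is extendable. If an elementary characterization existed, $Z$ would be definable.

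By Lemma~\ref{signature}, the integrals
\[
I:=\int x_3\,dx_1,\qquad J_1:=\int x_3^2\,dx_1,\qquad J_2:=\int x_3^2\,dx_2
\]
along a horizontal curve from $\Lambda_{1/2}g$ to $g$ are polynomials in $g$. Fix $c>-\frac12$. We claim that the least $\ell$ such that $I^2\le\ell\,(J_2+cJ_1)$ on $Z$ is
\[
\ell(c):=\int_{1/2}^1\frac{dt}{t+c}=\log\frac{2+2c}{1+2c}.
\]

Let $\gamma$ extend $F_g$. For every $n$, the horizontal curve $\Lambda_{2^n}\gamma(2^{-n}t)$, $t\in[\frac12,1]$, joins $\Lambda_{1/2}g$ to $g$. Since $\gamma$ is $C^2$, the projections $x$ of these curves satisfy $x_1'\to1$ and $x_2'\to t$ uniformly as $n\to\infty$. For large $n$ we thus have $x_2'+cx_1'>0$, and the Cauchy--Schwarz inequality gives
\[
I^2\le(J_2+cJ_1)\int_{1/2}^1\frac{(x_1')^2}{x_2'+cx_1'} .
\]
The last integral tends to $\ell(c)$, so the inequality holds with $\ell=\ell(c)$.

Conversely, for $\phi\in C_c^\infty((\frac12,1))$ consider the $C^m$ curve
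\[
x(t):=tX_1+\tfrac12t^2X_2+\sum_{n\ge0}2^{-n(m+1)}\phi(2^nt)X_3 .
\]
It satisfies $x(t/2)=\Lambda_{1/2}x(t)$ on $[0,1]$, and so does its lift $\gamma$ with $\gamma(0)=0$. Hence $g:=\gamma(1)\in Z$, with $I=\int\phi$ and $J_2+cJ_1=\int(t+c)\phi^2$. Letting $\phi\to1/(t+c)$ in $L^2$ proves the claim.

If $Z$ were definable, the logarithm on $(1,\infty)$ would therefore be definable. So would the set $\{\log t/\log2:t\in2^{\mathbb Z},\,t>1\}$ of positive integers, and hence $\mathbb Q$. This contradicts Theorem~\ref{dries}.
\end{proof}

\section{Nonexistence of a Borel Criterion: The Case of Large Step}\label{secborel}

\subsection{Our Main Theorem}
The second part of Question~\ref{question} also has a negative answer.

\begin{theorem}\label{main}
There is an integer $s_0$ such that the following holds in $\F_{r,s}$ whenever $r\ge21$, $s\ge s_0$ and $1\le m\le\infty$. There are a compact set $K\subseteq\R$ with one limit point and a continuous map $\T\mapsto F_\T=(f_\T,(F^k_\T))$ from trees to $\mathcal J^m(K)$ such that:
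\begin{enumerate}
\item if $\T$ is ill-founded, then $F_\T$ is extendable;
\item if $\T$ is not ill-founded, then no $C^m$ horizontal curve agrees with $f_\T$ on $K$.
\end{enumerate}
Consequently $\mathcal E^m(K)$ is complete analytic and is not Borel. The same is true of the set of restrictions to $K$ of $C^m$ horizontal curves, as a subset of $C(K,\F_{r,s})$.
\end{theorem}

\begin{remark}
Since $K$ is countable, any condition obtained from Borel functions of finitely many of the data, by limits, suprema and quantifiers over $K$ or the integers, defines a Borel set. No such condition can characterize extendability. We have not optimized the rank or the step, and we do not know the least step in which $\mathcal E^m(K)$ can fail to be Borel.
\end{remark}

\subsection{Outline of the Proof}
\textbf{Step 1}: We store $\T$ in the digits of a real number. We build a polynomial differential system along whose solutions a coordinate $\rho$ can tend to zero exactly when $\T$ is ill-founded.

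\textbf{Step 2}: We compress these solutions into a bounded time interval. A compressed solution can be continued as a $C^m$ solution only if $\rho\to0$.

\textbf{Step 3}: We show that the holonomies of compactly supported solutions lie in a Lie subgroup and fill an open part of it. This lets us reach an endpoint that does not depend on the branch.

\textbf{Step 4}: By Lemma~\ref{signature}, that endpoint forces every horizontal curve with $x_1'>0$ to solve the system. We repeat the configuration at smaller and smaller scales, so that every extension has $x_1'>0$ on one of the copies.

\subsection{A Polynomial System That Searches a Tree}
\begin{lemma}\label{maze}
There are finitely many polynomial $1$-forms $\alpha_i$ on $\R^{17}$, a coordinate function $\rho$, and a continuous map $\T\mapsto y^\T\in\R^{17}$ along which $\rho$ is a positive constant, with the following properties. Call a $C^1$ curve \emph{admissible} if all $\alpha_i$ vanish on it.
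\begin{enumerate}
\item If an admissible curve $y:[0,t_*)\to\R^{17}$ starts at $y^\T$ and $\rho(y(t))\to0$ as $t\uparrow t_*$, then $\T$ is ill-founded.
\item If $\T$ is ill-founded, there is a smooth admissible curve $y:\R\to\R^{17}$ with $y=y^\T$ on $(-\infty,1]$, $0<\rho(y)\le1$ and $|y'|\le1$, such that $\rho(y)$ and all $D^ky$, $k\ge1$, tend to $0$ at $+\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
The numbers $\sin^2n$ are dense in $[0,1]$. We can therefore assign to all finite sequences $\nu$ distinct positive integers $n(\nu)$, their \emph{codes}, with
\begin{equation}\label{codes}
2^{-|\nu|-1}<\sin^2n(\nu)<2^{-|\nu|}.
\end{equation}
Put $\langle p,q\rangle:=(p^2+q^2)^2+p^2$. For integers $p,q$ this number determines $|p|$ and $|q|$. Let $\epsilon_k:=0$ if $k=\langle n(\nu),n(\nu')\rangle$ for some adjacent nodes $\nu,\nu'$ of $\T$, and $\epsilon_k:=1$ otherwise. Then $\theta_\T:=\sum_{k\ge0}\epsilon_k4^{-k}$ is continuous in $\T$, and $4^k\theta_\T\in2\mathbb Z+\epsilon_k+[0,\frac13]$. Write $\kappa:=4^{\langle p,q\rangle}$. For integers $p,q$ we obtain
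\begin{equation}\label{oracle}
\cos(\pi\theta_\T\kappa)>0\iff|p|\text{ and }|q|\text{ are the codes of adjacent nodes of }\T .
\end{equation}

For real $\theta,p,q,z$ define
\[
\Phi:=2(2z-1)^2+\cos(\pi\theta\kappa),\qquad \rho:=z^2\sin^2p+(1-z)^2\sin^2q .
\]
We consider paths that start at $(\theta,p,q,z)=(\theta_\T,n(\emptyset),0,1)$ and satisfy
\begin{equation}\label{rules}
\theta=\theta_\T,\qquad z\sin\pi p=0,\qquad(1-z)\sin\pi q=0,\qquad\Phi>0 .
\end{equation}

Let $\iota:\{\Phi>0\}\to\R^{17}$ have as components $\theta,p,q,z,\kappa,1/\Phi,\rho$ and the sines and cosines of $p,q,\pi p,\pi q,\pi\theta\kappa$. Each first partial derivative of each component is a polynomial in the components, say $\partial_j\iota_i=c_{ij}(\iota)$. As forms $\alpha_i$ we take
\[
dy_i-\sum_{j=1}^4c_{ij}(y)\,dy_j\quad(5\le i\le17),
\]
together with $d\theta$, $d(z\sin\pi p)$ and $d((1-z)\sin\pi q)$, written in the coordinates $y$. Put $y^\T:=\iota(\theta_\T,n(\emptyset),0,1)$.

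Consider an admissible curve starting at $y^\T$. By uniqueness for ordinary differential equations, it is the image under $\iota$ of its first four coordinates as long as $\Phi>0$. Since $1/\Phi$ is one of its coordinates, $\Phi$ cannot reach zero. Thus the admissible curves starting at $y^\T$ are exactly the images of the $C^1$ paths satisfying \eqref{rules}.

To prove (1), give each time the label $|p|$ if $z\ge\frac12$ and the label $|q|$ if $z<\frac12$. By \eqref{rules}, $p$ is a locally constant integer where $z\ne0$, and $q$ is a locally constant integer where $z\neq1$. So the label is constant near each time with $z\ne\frac12$. Near a time with $z=\frac12$ it takes at most two values. These are the codes of adjacent nodes of $\T$, by \eqref{oracle} and $\Phi>0$. By connectedness, the label is always the code of a node $\nu(t)\in\T$.

By \eqref{codes} we have $\rho\ge2^{-|\nu(t)|-3}$, so $\rho\to0$ implies $|\nu(t)|\to\infty$. On a final time interval where $|\nu(t)|\ge j$, the first $j$ entries of $\nu(t)$ are locally constant, hence constant. These initial segments form an infinite branch.

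To prove (2), let $\nu_0=\emptyset,\nu_1,\nu_2,\dots$ be the successive nodes of a branch. Changing one coordinate at a time, move $q$ to $n(\nu_1)$, then $z$ to $0$, then $p$ to $n(\nu_2)$, then $z$ to $1$, and so on. This polygonal path satisfies \eqref{rules}, because $\Phi\ge1$ for $z\in\{0,1\}$ and \eqref{oracle} applies while $z$ moves. Along it $0<\rho\le1$ and $\rho\to0$. Parametrize its segments smoothly, constant near their ends, starting at time $1$. Traverse the $n$th segment in time at least $1$, and so slowly that the first $n$ derivatives of its image under $\iota$ are at most $1/n$.
\end{proof}

\subsection{Compressing the Search Into Finite Time}
We use variables $t\in\R$ and $W=(\sigma,u,Y)\in\R\times\R\times\R^{18}$, and the rational functions
\[
\tau:=(u/\sigma)^2,\qquad(y_0,y):=Y/u\in\R\times\R^{17},\qquad\rho:=\rho(y).
\]
Put
\[
\psi:=\begin{cases}e^{-1/(2-\tau)}\,\tau^m\rho&\text{if }m<\infty,\\ e^{-1/(2-\tau)}\,e^{y_0/\rho}&\text{if }m=\infty,\end{cases}
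\]
and consider the $1$-forms
\begin{equation}\label{forms}
d\tau+dt,\qquad dy_0-\frac{d\tau}{\tau},\qquad\frac{d\sigma}{\sigma}-\frac{d\psi}{\psi},\qquad y^*\alpha_i .
\end{equation}
They have rational coefficients, and they are invariant under translations of $t$ and scalings of $W$. Multiply the first one by $\sigma^3$, and the others by a sufficiently high power of the polynomial $\sigma\cdot u\cdot(u\rho)\cdot(2\sigma^2-u^2)$. We obtain polynomial $1$-forms $\beta_i$ on $\R^{21}$ that are homogeneous of positive degree in $W$. A finite $m$ enters only as a coefficient, so their coefficients have degree less than some $k_0$ independent of $m$. We set $s_0:=2k_0+1$.

A \emph{solution} is a $C^m$ function $W(t)$ on whose graph all $\beta_i$ vanish. A \emph{pulse} is a compactly supported solution on $\R$. Translates and real multiples of pulses are pulses, and so are finite sums of pulses supported in nonoverlapping intervals.

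If $y(t)$ is a smooth admissible curve with $\rho>0$ on a subinterval of $(-1,1)$, then
\begin{equation}\label{ansatz}
\tau=1-t,\qquad y_0=\log(1-t),\qquad\sigma=\psi,\qquad u=\sigma\sqrt{1-t},\qquad Y=u\,(y_0,y)
\end{equation}
defines a solution. Let $W^\T$ be given by \eqref{ansatz} with $y\equiv y^\T$ on $(-1,\frac12)$, and let $W^\T:=0$ for $t\le-1$. The factor $e^{-1/(1+t)}$ in $\psi$ makes $W^\T$ smooth.

\begin{lemma}\label{compress}
\begin{enumerate}
\item If a solution $W$ on $[0,2]$ satisfies $W(0)=\epsilon W^\T(0)$ for some $\epsilon>0$, then $\T$ is ill-founded.
\item If $\T$ is ill-founded, then $W^\T$ extends to a pulse $W$ supported in $[-1,1]$, with $\len(W)$ bounded independently of $\T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By homogeneity we may take $\epsilon=1$. Let $[0,t_*)$ be the maximal interval of this form on which $\sigma$, $u$ and $\rho$ are positive. The first equation gives $\tau=1-t$ there, so $0<t_*\le1$ and $\tau\neq2$. Hence all forms \eqref{forms} vanish on $[0,t_*)$. Thus $y$ is admissible, it starts at $y^\T$, and \eqref{ansatz} holds. By Lemma~\ref{maze} it suffices to show that $\rho\to0$ as $t\uparrow t_*$. We have
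\begin{equation}\label{sigma}
e^{1/(1+t)}\sigma=\begin{cases}(1-t)^m\rho&\text{if }m<\infty,\\(1-t)^{1/\rho}&\text{if }m=\infty.\end{cases}
\end{equation}

\textbf{Case 1}: $t_*<1$. If $\sigma(t_*)=0$, then $\rho\to0$ by \eqref{sigma}. Otherwise $\sigma(t_*)$ and $u(t_*)$ are positive, and $\rho(t_*)=0$ by maximality.

\textbf{Case 2}: $t_*=1$. We claim that $D^j\sigma(1)=0$ for all $0\le j\le m$. If not, take the least $j$ with $D^j\sigma(1)\ne0$. Then $u=\sigma\sqrt{1-t}=o(|t-1|^j)$ as $t\uparrow1$. Since $u$ is $C^j$, the same estimate holds as $t\downarrow1$. For $t>1$ close to $1$ we have $\sigma\ne0$. So $\tau=(u/\sigma)^2$ is defined there, tends to $0$ as $t\downarrow1$, and has derivative $-1$. This is impossible for a nonnegative function, which proves the claim. By Taylor's theorem, $\sigma=o((1-t)^k)$ for all $k\le m$. Now \eqref{sigma} gives $\rho\to0$.

(2) Take the curve $y(\xi)$ of Lemma~\ref{maze}(2), substitute $\xi=-\log(1-t)$, and define $W$ on $(-1,1)$ by \eqref{ansatz}. It agrees with $W^\T$ for $t<\frac12$. For $\xi\ge1$ we have $W=\phi G$, where
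\[
G=e^{-1/(2-e^{-\xi})}\big(1,\,e^{-\xi/2},\,e^{-\xi/2}(-\xi,y)\big),\qquad
\phi=\begin{cases}e^{-m\xi}\rho&\text{if }m<\infty,\\e^{-\xi/\rho}&\text{if }m=\infty.\end{cases}
\]
Since $|y|\le|y^\T|+\xi$, the function $G$ and all its $\xi$-derivatives are bounded. The bounds for $G$ and $\partial_\xi G$ do not depend on $\T$. If $m<\infty$, then $\partial_\xi^j\phi=o(e^{-m\xi})$ for all $j\ge0$. If $m=\infty$, then $|\partial_\xi^j\phi|\le C_j(\xi/\rho)^{2j}e^{-\xi/\rho}$, where $C_0$ and $C_1$ are absolute constants. In both cases $\partial^j_\xi W=o(e^{-k\xi})$ for all $j$ and all $k\le m$.

As $\partial_t=e^\xi\partial_\xi$, it follows that $D^kW\to0$ as $t\uparrow1$ for all $k\le m$. The extension of $W$ by zero is therefore a pulse. The same bounds give $|\partial_\xi W|\le Ce^{-\xi/2}$ for $\xi\ge1$, with $C$ independent of $\T$. For $\xi\le1$ we have $y=y^\T$, which ranges over a compact set. This bounds $\len(W)$.
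\end{proof}

\subsection{The Holonomies of Pulses}
Fix $r\ge21$ and $s\ge s_0$. Identify the $(t,W)$-space with the span of the first $21$ generators of $\F_{r,s}$, with $t=x_1$, and put $E_t:=tX_1\in\F_{r,s}$. For a pulse $W$ supported in $[a,b]$, define
\[
S(W):=E_a\,\Hol\big((t,W(t))|_{[a,b]}\big)\,E_{-b}.
\]
This does not depend on the choice of $[a,b]$, and $S(0)=0$. If $W_1$ is supported to the left of $W_2$, then $S(W_1+W_2)=S(W_1)S(W_2)$. Also, $S(\mu W(\cdot-c))=E_cS(\mu W)E_{-c}$ is polynomial in $(\mu,c)$.

\begin{lemma}\label{group}
There are a closed subgroup $H\subseteq\F_{r,s}$ containing $S(W)$ for every pulse $W$, a nonempty relatively open set $U\subseteq H$, and $L\ge2$, such that each element of $U$ equals $S(W)$ for some pulse $W$ supported in $[1,L]$.
\end{lemma}
\begin{proof}
For a finite list of pulses $W_1,\dots,W_n$, consider the polynomial map
\[
\Theta(\mu,c):=S(\mu_1W_1(\cdot-c_1))\cdots S(\mu_nW_n(\cdot-c_n)),\qquad(\mu,c)\in\R^{2n}.
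\]
The Zariski closure of its image is irreducible and contains $0$. Choose a list for which this closure $H$ has maximal dimension. Appending pulses to the list can only enlarge the closure, so by irreducibility and maximality it does not change $H$. Appending one pulse $W$ shows that $S(W)\in H$. Appending the whole list shows that $H\cdot H\subseteq H$.

If $g\in H$, then $ng=g^n\in H$ for all $n\ge1$, so the algebraic set $H$ contains the line $\R g$. Hence $H$ is a closed connected subgroup, and thus a linear subspace in exponential coordinates.

The image of $\Theta$ is semialgebraic, so it has the same dimension as its Zariski closure $H$ \cite[Section~2.8]{BCR}. By Sard's theorem, $\Theta:\R^{2n}\to H$ is a submersion at some point. Being polynomial, it is then a submersion on a dense open set. Choose a point of this set at which the pulses $W_i(\cdot-c_i)$ are supported in disjoint compact subintervals of $(1,\infty)$, arranged in increasing order. Near this point $\Theta(\mu,c)=S(\sum_i\mu_iW_i(\cdot-c_i))$. Take for $U$ the image of a small open neighborhood, and take $L$ large.
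\end{proof}

\subsection{Proof of the Main Theorem}
\begin{proof}[Proof of Theorem~\ref{main}]
Fix $g\in U$ and a pulse $W_g$ supported in $[1,L]$ with $S(W_g)=g$. The pulses $W$ of Lemma~\ref{compress}(2) have uniformly bounded length, so $S(\epsilon W)\to0$ uniformly as $\epsilon\to0$. Since $S(\epsilon W)\in H$, we can fix $\epsilon>0$ such that
\begin{equation}\label{eps}
S(\epsilon W)^{-1}g\in U\quad\text{for all of these pulses.}
\end{equation}
Let $g_\T$ be the value at $t=0$ of the lift of $(t,\epsilon W^\T(t))$ that equals $E_{-1}$ at $t=-1$. It depends continuously on $\T$. We first prove two claims about the three points
\begin{equation}\label{threepoints}
E_{-1},\qquad g_\T,\qquad gE_L,
\end{equation}
whose first coordinates are $-1$, $0$ and $L$.

\textbf{Claim 1}: \emph{If $\T$ is ill-founded, there is a pulse $\widetilde W$ supported in $[-1,L]$ and equal to $\epsilon W^\T$ for $t<\frac12$, whose graph has a lift through the points \eqref{threepoints}.}

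Take $W$ from Lemma~\ref{compress}(2). By \eqref{eps} there is a pulse $W^*$ supported in $[1,L]$ with $S(W^*)=S(\epsilon W)^{-1}g$. Then $\widetilde W:=\epsilon W+W^*$ satisfies $S(\widetilde W)=g$. So the lift that starts at $E_{-1}$ passes through $g_\T$ and ends at $gE_L$.

\textbf{Claim 2}: \emph{If a $C^m$ horizontal curve with $x_1'>0$ passes through the points \eqref{threepoints}, then $\T$ is ill-founded.}

Reparametrize the curve by $t=x_1\in[-1,L]$. It remains $C^m$. By Lemma~\ref{signature}, each integral
\[
\int_{-1}^L\Big(\int_{x|_{[-1,t]}}\beta_i\Big)^2dt
\]
depends only on the endpoints $E_{-1}$ and $gE_L$. It vanishes for the lift of the graph of $W_g$, hence also for our curve. Thus all $\beta_i$ vanish along $x$, and $(x_2,\dots,x_{21})$ is a solution on $[-1,L]$ with value $\epsilon W^\T(0)$ at $0$. Lemma~\ref{compress}(1) proves the claim.

We now define the jets. Put $a_0:=0$, $b_n:=a_n+2^{-n}$, $a_{n+1}:=b_n+2^{-n}L$ and $a_\infty:=\lim a_n$, and let
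\[
K:=\{a_n,b_n:n\ge0\}\cup\{a_\infty\}.
\]
Let $\Lambda_n$ be the automorphism that multiplies $X_1$ by $2^{-n}$ and the other generators by $2^{-n^2}$. Set $f_\T(a_0):=0$ and
\[
f_\T(b_n):=f_\T(a_n)\,\Lambda_n(E_1g_\T),\qquad f_\T(a_{n+1}):=f_\T(a_n)\,\Lambda_n(E_1gE_L).
\]
For any pulse $W$ supported in $[-1,L]$, the curve
\[
x^W(t):=\Big(t,\ \sum_{n\ge0}2^{-n^2}W\big(2^n(t-b_n)\big)\Big)
\]
is $C^m$. The points $f_\T(a_n)$ do not depend on $\T$, and they are the values at $a_n$ of a lift of $x^{W_g}$. So they converge, and we let $f_\T(a_\infty)$ be their limit. At $a_n$ and $a_\infty$, let $F^k_\T$ be the derivatives of $t\mapsto(t,0)$. At $b_n$, let them be the derivatives of $t\mapsto(t,2^{-n^2}\epsilon W^\T(2^n(t-b_n)))$.

The point $g_\T$ and each $D^kW^\T(0)$ are bounded continuous functions of $\T$. Hence $F_\T$ belongs to $\mathcal J^m(K)$ and depends continuously on $\T$.

If $\T$ is ill-founded, take $\widetilde W$ from Claim 1. The lift of $x^{\widetilde W}$ through $0$ extends $F_\T$. Conversely, suppose that a $C^m$ horizontal curve $\gamma$ agrees with $f_\T$ on $K$. Its first coordinate satisfies $x_1(t)=t$ on $K$, so $x_1'(a_\infty)=1$. Hence $x_1'>0$ on $[a_n,a_{n+1}]$ for large $n$. Claim 2 applies to $E_{-1}\Lambda_n^{-1}(f_\T(a_n)^{-1}\gamma)$ on this interval, so $\T$ is ill-founded. This proves (1) and (2). Both sets in the last assertion are analytic, so that assertion follows from Theorem~\ref{trees}.
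\end{proof}

\section{Necessity: Arbitrary Carnot Groups}\label{secnec}

From now on $\G$ is an arbitrary Carnot group.

\subsection{The $A/V$ Condition in Arbitrary Step}
Let $F$ be a jet of order at least $n$, where $1\le n<\infty$. For $a<b$ in $K$, let
\[
P(t)=P^n_{ab}(t):=T^n_aF(t)+\frac{t-a}{b-a}\big(F^0(b)-T^n_aF(b)\big),\qquad t\in[a,b].
\]
This is the Taylor polynomial, corrected so as to agree with $F^0$ at both endpoints. For $\lambda\in(\g')^*$ define
\begin{align*}
A^n(a,b)&:=f(a)^{-1}f(b)\Hol(P)^{-1}\in\g',\\
V^n_\lambda(a,b)&:=|\lambda|(b-a)^{2n}+(b-a)^n\sum_{i=1}^r\int_a^b\big|\lambda\big(\Ad_{\Gamma_P}[X_i,P']\big)\big| .
\end{align*}

\begin{definition}\label{av}
A jet of finite order $m$ satisfies the \emph{$A/V$ condition} if
\[
\sup_{\lambda\ne0}\frac{|\lambda(A^m(a,b))|}{V^m_\lambda(a,b)}\to0\quad\text{uniformly as }b-a\searrow0\text{ with }a,b\in K.
\]
\end{definition}

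Since $P'$ is bounded for a Whitney field, the condition then implies
\begin{equation}\label{crude}
A^m(a,b)=O((b-a)^{m+1}).
\end{equation}
We will use the condition in a dual form. For $\delta>0$ put
\[
\mathcal B(P,\delta):=\{\cL_Pv+\zeta:\ v\in L^\infty([a,b],V_1),\ |v|\le\delta,\ \zeta\in\g',\ |\zeta|\le\delta^2\}.
\]

\begin{lemma}\label{dual}
The $A/V$ condition holds if and only if, for every $\epsilon>0$, we have $A^m(a,b)\in\mathcal B(P^m_{ab},\epsilon(b-a)^m)$ for all sufficiently close $a<b$ in $K$.
\end{lemma}
\begin{proof}
The set $\mathcal B(P,\delta)$ is convex and symmetric, and it is compact by weak$^*$ compactness. Its support function is $\delta^2|\lambda|+\delta\sum_i\int_a^b|\lambda(\Ad_{\Gamma_P}[X_i,P'])|$. For $\delta=\epsilon(b-a)^m$ and $\epsilon\le1$, this lies between $\epsilon^2V^m_\lambda(a,b)$ and $\epsilon V^m_\lambda(a,b)$.
\end{proof}

\subsection{Nondegenerate Jets}
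Given $\mathbf u=(u_k)_{1\le k\le m}$ in $V_1$, take a smooth curve $x$ with $D^kx(0)=u_k$. Let $B_j$ be the $j$th Taylor coefficient at $0$ of $t\mapsto\Ad_{\Gamma_x(t)}$, where $\Gamma_x(0)=0$. By \eqref{ad}, for $j\le m$ it is a polynomial in $u_1,\dots,u_j$.

\begin{definition}\label{nondeg}
We call $\mathbf u$ \emph{nondegenerate} if
\[
V_2+\sum_{j=0}^mB_j(V_1)=\g\quad(m<\infty),\qquad\qquad\sum_{j\ge0}B_j(V_1\oplus V_2)=\g\quad(m=\infty).
\]
A jet $F$ is nondegenerate at $p\in K$ if $(F^k(p))_{1\le k\le m}$ is nondegenerate.
\end{definition}

Recall that $\Gamma_x$ is abnormal if a nonzero covector annihilates $\Ad_{\Gamma_x(t)}V_1$ for all $t$. It satisfies the Goh condition if that covector also annihilates $\Ad_{\Gamma_x(t)}V_2$. So a degenerate $\mathbf u$ is abnormal to order $m$, and for $m=\infty$ it satisfies the Goh condition to infinite order. In step $2$ every $\mathbf u$ is nondegenerate.

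\begin{proposition}\label{generic}
Let $n:=\dim\g'$. For finite $m$, the degenerate $\mathbf u$ form an algebraic subset of $V_1^m$. For each integer $c\ge1$, its codimension is at least $c$ whenever $m\ge n(n+1)^{c-1}$.
\end{proposition}
\begin{proof}
Degeneracy means that certain minors vanish, so the set is algebraic.

We first find a polynomial $x$ of degree at most $n$ with $x(0)=0$ and $\sum_{j\le n}B_j(V_1)=\g$. The span of all $\Ad_gV_1$ is an ideal containing $V_1$, so it is $\g$, and finitely many $g$ suffice to span it. Take a smooth horizontal curve from $0$ through these points and approximate its projection in $C^1$ by a polynomial $\tilde x$. Then the images of the maps $M(t):=\Ad_{\Gamma_{\tilde x}(t)}|_{V_1}$ span $\g$.

Let $U_j(t)$ be the sum of the images of $M(t),\dots,D^jM(t)$. Choose an interval on which $U_0,\dots,U_n$ have constant dimension. If $U_{j+1}=U_j$ there, then $U_j(t)$ is constant in $t$. It then contains the image of $M(t)$ on the interval, hence for all $t$ because $M$ is polynomial, and so it equals $\g$. Thus the dimensions increase strictly until they reach $\dim\g$, and $U_n(t_0)=\g$ for $t_0$ in the interval. We take for $x$ the Taylor polynomial of degree $n$ of $\tilde x(t_0+t)-\tilde x(t_0)$.

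Now let $\mathcal S$ be the complex algebraic set of all $\mathbf u$ for which $\sum_{j\le m}B_j(V_1\otimes\mathbb C)\ne\g\otimes\mathbb C$. It contains the degenerate $\mathbf u$. It is a cone, since multiplying $\mathbf u$ by $\mu\ne0$ conjugates each $B_j$ by a dilation. Put $k_i:=(n+1)^{i-1}$ and consider $\sum_{i=1}^c\mu_ix(t^{k_i})$. If $\mu_i$ is the first nonzero coefficient, this curve agrees with $\mu_ix(t^{k_i})$ to order $nk_i\le m$, so its jet is not in $\mathcal S$. Hence a $c$-dimensional complex linear subspace meets the cone $\mathcal S$ only at $0$. So $\mathcal S$ has codimension at least $c$, and the same follows for its real points.
\end{proof}

In particular, let $n(n+1)\le m<\infty$ and let $x$ be smooth. By counting dimensions, for almost every polynomial $p$ of degree at most $m$ the curve $x+p$ has a nondegenerate jet at every time.

\subsection{Our Extension Theorem}
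\begin{theorem}\label{extension}
Let $\G$ be a Carnot group, let $K\subseteq\R$ be compact, and let $F$ be a jet of order $m$ on $K$ that is nondegenerate at every limit point of $K$.
\begin{enumerate}
\item If $m<\infty$, then $F$ is extendable if and only if $(F^k)$ is a Whitney field of class $C^m$ and the $A/V$ condition holds.
\item If $m=\infty$, then $F$ is extendable if and only if $(F^k)$ is a Whitney field of class $C^\infty$ and $A^n(a,b)=O((b-a)^n)$ for every $n$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{main}, the nondegeneracy hypothesis cannot be removed, even if the conditions are replaced by arbitrary Borel conditions.

\subsection{Horizontal Curves Satisfy the $A/V$ Condition}
\begin{proposition}\label{necessity}
Every extendable jet, nondegenerate or not, satisfies the conditions in Theorem~\ref{extension}.
\end{proposition}
\begin{proof}
Let $\gamma$ be an extension and $x:=\pr\gamma$. Then $(F^k)$ is a Whitney field by Taylor's theorem. Suppose $m<\infty$, and put $h:=b-a$, $P:=P^m_{ab}$ and $w:=x-P$. The function $w$ vanishes at $a$ and $b$, and $\sup|w|\le\len w=o(h^m)$ uniformly. By Lemma~\ref{expansion},
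\[
A^m(a,b)=\Psi_P(w)=\cL_Pw+O((\len w)^2).
\]
Lemma~\ref{dual} gives the $A/V$ condition. If $m=\infty$, apply this and \eqref{crude} at every finite order.
\end{proof}

\section{Sufficiency: Arbitrary Carnot Groups}\label{secsuff}

Let $F$ satisfy the hypothesis and the conditions of Theorem~\ref{extension}. By Theorem~\ref{whitney} we can fix $y\in C^m(\R,V_1)$ with $D^ky|_K=F^k$ for all $k\le m$. We will perturb $y$ in each gap so as to correct its holonomy.

\subsection{Gluing and Loops}
\begin{lemma}\label{gluing}
Suppose that for all but finitely many gaps $I=[a,b]$ there is $v_I\in C^m(\R,V_1)$, supported in $I$, with $\Hol((y+v_I)|_I)=f(a)^{-1}f(b)$. Suppose also that $\sup|D^kv_I|\to0$ as $|I|\to0$, for each $k\le m$. Then $F$ is extendable.
\end{lemma}
\begin{proof}
We first construct $v_I$ on the remaining gaps. Change $y$ inside $I$ so that it is constant on a subinterval. Every element of $\G$ is a finite product of elements of $V_1$. It is therefore the holonomy of a polygonal path, which can be parametrized smoothly and constant near its ends. Inserting a suitable such path in the subinterval gives the required holonomy. The inserted path is closed, because the $V_1$ component was already correct.

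The function $x:=y+\sum_Iv_I$ is $C^m$ and has the same derivatives as $y$ on $K$. Let $\gamma$ be its lift with $\gamma=f$ at $\min K$, and put $\Delta:=f\gamma^{-1}$ on $K$. Then $\Delta$ takes equal values at the two ends of each gap, and we extend it as a constant over the gap.

Let $p$ be a limit point of $K$ and $t\in K$. By \eqref{crude}, or by the assumption on $A^2$ if $m=\infty$, we have $f(p)^{-1}f(t)=y(t)-y(p)+O(|t-p|^2)$. The same holds for $\gamma(p)^{-1}\gamma(t)$. Hence $\Delta(t)=\Delta(p)+O(|t-p|^2)$. This estimate extends to $t$ in a gap, by using the endpoint nearer to $p$. So $\Delta'(p)=0$. Near all other points $\Delta$ is constant. Therefore $\Delta\equiv0$, and $\gamma$ extends $F$.
\end{proof}

\begin{lemma}\label{loops}
Let $J$ be a bounded open interval and let $\cL:C_c^\infty(J,V_1)\to\g$ be linear. There is a continuous map $\omega$ from $V_2$ to a finite dimensional subspace of $\ker\cL$ such that
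\[
Q(\omega(\zeta))=\zeta,\qquad|D^k\omega(\zeta)|\le C_k|J|^{-k}|\zeta|^{1/2}\quad(k\ge0),
\]
where $C_k$ depends only on $\G$ and $k$.
\end{lemma}
\begin{proof}
Fix a basis of $V_2$ of the form $[Y_i,Z_i]$ with $Y_i,Z_i\in V_1$. Fix also $\phi,\psi\in C_c^\infty((0,1))$ with $\int\phi\psi'=1$. Then $Q(\phi Y_i\pm\psi Z_i)=\pm[Y_i,Z_i]$, and $Q$ is additive on functions with disjoint supports.

Divide $J$ into equal subintervals, $N:=\dim\g+1$ of them for each pair $(i,\pm)$. Place a reparametrized copy of $\phi Y_i\pm\psi Z_i$ on each. Some combination $\omega_i^\pm$ of these $N$ copies, with coefficients whose squares sum to $1$, lies in $\ker\cL$. It satisfies $Q(\omega_i^\pm)=\pm[Y_i,Z_i]$. For $\zeta=\sum_i\zeta_i[Y_i,Z_i]$, put $\omega(\zeta):=\sum_{i,\pm}\max(\pm\zeta_i,0)^{1/2}\,\omega_i^\pm$.
\end{proof}

\subsection{Proof of Sufficiency for Finite $m$}
For an interval $I$ of length $h$, put $\|w\|_I:=\max_{0\le k\le m}h^k\sup_I|D^kw|$.

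\begin{proposition}\label{perturb}
Let $\mathcal K\subseteq V_1^m$ be a compact set of nondegenerate jets. There are $C,h_0>0$ with the following property. Let $I=[a,b]$ have length $h\le h_0$, and let $0<\delta\le h^m$. Let $P$ be a polynomial of degree at most $m$ with $(D^kP(a))_{k=1}^m\in\mathcal K$. Let $\bar w\in C^m(I,V_1)$ vanish at $a$ and $b$ and satisfy $\|\bar w\|_I\le\delta$. Then for every $A\in\mathcal B(P,\delta)$ there is $w\in C^m(I,V_1)$, equal to $\bar w$ near $a$ and $b$, such that
\[
\Psi_P(w)=A\qquad\text{and}\qquad\|w\|_I\le C\delta .
\]
\end{proposition}
\begin{proof}
Constants below depend only on $\G$, $m$ and $\mathcal K$, and we take $h_0\le1$. Write $A=\cL_Pv+\zeta_0+\xi_0$, where $|v|\le\delta$, $\zeta_0\in V_2$, $\xi_0\in\g''$ and $|\zeta_0|,|\xi_0|\le\delta^2$. With $N:=ms$ we have $\Ad_{\Gamma_P(t)}=\sum_{j=0}^NB_j(t-a)^j$. In the variable $\tau=(t-a)/h$, formula \eqref{ad} gives
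\begin{equation}\label{moments}
\cL_Pw=-\sum_{j=1}^Njh^jB_j\int_0^1\tau^{j-1}w\,d\tau .
\end{equation}
Fix $\phi_1,\dots,\phi_N\in C_c^\infty((0,\frac13))$ such that $\int\tau^{k-1}\phi_j$ equals $1$ for $k=j$ and $0$ for the other $k\in\{1,\dots,N\}$. Fix a smooth function $\chi$ equal to $1$ near $0$ and $1$ and vanishing on $[\frac13,\frac23]$.

We first match the linear part of $A$. The function
\[
w_0:=\chi\bar w+\sum_{j=1}^N\phi_j\int_0^1\tau^{j-1}(v-\chi\bar w)\,d\tau
\]
satisfies $\cL_Pw_0=\cL_Pv$ and $\|w_0\|_I\le C\delta$.

We next produce corrections in $\g''$. For $j\ge1$, $B_j$ takes values in $\g'$. By nondegeneracy and compactness, there are linear maps $Y_j:\g''\to V_1$ and $M:\g''\to V_2$ of norm at most $C$ with $\sum_{j=1}^mB_jY_j\xi=\xi+M\xi$. For $\xi\in\g''$ with $|\xi|\le2\delta^2$, put
\[
w_1(\xi):=-\sum_{j=1}^mj^{-1}h^{-j}\phi_j\,Y_j\xi .
\]
By \eqref{moments}, $\cL_Pw_1(\xi)=\xi+M\xi$. Also $\|w_1(\xi)\|_I\le Ch^{-m}\delta^2\le C\delta$.

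Finally, take $\omega$ from Lemma~\ref{loops} for $\cL_P$ on the middle third of $I$, where $w_0$ and $w_1$ vanish. Put
\[
w(\xi):=w_0+w_1(\xi)+\omega\big(\zeta_0-M\xi-Q(w_0+w_1(\xi))\big).
\]
The argument of $\omega$ has norm at most $C\delta^2$, so $\|w(\xi)\|_I\le C\delta$. By construction,
\[
\cL_Pw(\xi)+Q(w(\xi))=\cL_Pv+\zeta_0+\xi .
\]
Hence $\Psi_P(w(\xi))=A+\xi-\xi_0+R_P(w(\xi))$. Since $\len P\le Ch$ and $\delta\le h$, Lemma~\ref{expansion} gives $|R_P(w(\xi))|\le Ch\delta^2\le\delta^2$ if $h_0$ is small. So $\xi\mapsto\xi_0-R_P(w(\xi))$ maps the ball $\{|\xi|\le2\delta^2\}$ of $\g''$ continuously into itself. By Brouwer's theorem it has a fixed point $\xi$, and $w:=w(\xi)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extension}(1)]
The jets of $y$ at the limit points of $K$ form a compact subset of the open set of nondegenerate jets. Let $\mathcal K$ be a compact neighborhood of this subset inside the open set. For a gap $I=[a,b]$ of length $h$, put $P:=P^m_{ab}$ and $\bar w:=y-P$.

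As $h\to0$, the gaps approach the set of limit points and $\|\bar w\|_I=o(h^m)$. Together with Lemma~\ref{dual}, this shows that Proposition~\ref{perturb} applies to all but finitely many gaps, with $A=A^m(a,b)$ and some $\delta=o(h^m)$. Put $v_I:=w-\bar w$ on $I$. Then $\Hol((y+v_I)|_I)=\Hol(P+w)=f(a)^{-1}f(b)$ and $\|v_I\|_I=o(h^m)$. By Lemma~\ref{gluing}, $F$ is extendable. The converse is Proposition~\ref{necessity}.
\end{proof}

\subsection{Proof of Sufficiency for $m=\infty$}
\begin{proof}[Proof of Theorem~\ref{extension}(2)]
For a gap $I=[a,b]$ of length $h$, write $\Gamma$, $\Psi$ and $\cL$ for the objects associated with $y|_I$. Put $\xi_I:=f(a)^{-1}f(b)\Hol(y|_I)^{-1}\in\g'$. Since $\len(y-P^n_{ab})=O(h^n)$, the assumption gives
\begin{equation}\label{flat}
\xi_I=O(h^n)\quad\text{for every }n .
\end{equation}
We have to solve $\Psi(v_I)=\xi_I$.

By nondegeneracy and compactness, there are $k\ge1$ and $c>0$ such that, on all but finitely many gaps, the Taylor coefficients of $\Ad_\Gamma$ at $a$ satisfy
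\[
\max_{j\le k}\big|\lambda\circ B_j|_{V_1\oplus V_2}\big|\ge c|\lambda|\qquad\text{for all }\lambda\in\g^* .
\]
Let $t_j:=a+\frac{j+1}{k+2}h$ for $0\le j\le k$. In the variable $(t-a)/h$, the function $\lambda\circ\Ad_{\Gamma(t)}|_{V_1\oplus V_2}$ is within $Ch^{k+1}|\lambda|$ of a polynomial of degree at most $k$ that has a coefficient of norm at least $ch^k|\lambda|$. For small $h$, its norm at one of the $t_j$ is therefore at least $c'h^k|\lambda|$. By duality, every $\xi\in\g'$ can be written as
\[
\xi=\sum_{j=0}^k\Ad_{\Gamma(t_j)}(Y_j+\zeta_j),\qquad|Y_j|,|\zeta_j|\le C\eta,\qquad\eta:=h^{-k}|\xi|,
\]
where $Y_j\in V_1$ and $\zeta_j\in V_2$ depend linearly on $\xi$. The $V_1$ component gives $\sum_jY_j=0$.

Let $|\xi|\le2|\xi_I|$ and $\ell:=h^{k+1}$. Fix a smooth function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\omega_j$ be given by Lemma~\ref{loops} on $J_j:=(t_j,t_j+\ell)$ for the map $\cL_{y|_{J_j}}$. Put
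\[
\tilde w:=\sum_j\chi\Big(\frac{t-t_j}{\ell}\Big)Y_j,\qquad w:=\sum_j\omega_j(\zeta_j).
\]
For small $h$ the intervals $J_j$ are disjoint, and both functions are supported in the interior of $I$. The first formula for $\cL$ gives $\cL\tilde w=\sum_j\Ad_{\Gamma(t_j)}Y_j+O(\ell\eta)$. Multiplicativity of the holonomy and \eqref{rem} give
\[
\Psi(w)=\prod_{j=0}^k\Ad_{\Gamma(t_j)}\Psi_{y|_{J_j}}(\omega_j(\zeta_j))=\sum_j\Ad_{\Gamma(t_j)}\zeta_j+O(\ell\eta+\eta^{3/2}).
\]
By \eqref{remtwo}, we conclude that
\[
|\Psi(w+\tilde w)-\xi|\le C(\ell\eta+\eta^{3/2})=C\big(h+h^{-3k/2}|\xi|^{1/2}\big)|\xi| .
\]
For small $h$ this is at most $|\xi_I|$, by \eqref{flat}. Brouwer's theorem, applied to $\xi\mapsto\xi_I+\xi-\Psi(w+\tilde w)$ on $\{|\xi|\le2|\xi_I|\}$, gives $v_I:=w+\tilde w$ with $\Psi(v_I)=\xi_I$. Finally,
\[
|D^nv_I|\le C_n\ell^{-n}(h^{-k}|\xi_I|)^{1/2},
\]
which tends to $0$ with $h$ for every $n$, again by \eqref{flat}. By Lemma~\ref{gluing}, $F$ is extendable. The converse is Proposition~\ref{necessity}.
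\end{proof}

\begin{thebibliography}{PSZ2}
\bibitem[AS]{AS} A. Agrachev and A. Sarychev, \emph{Abnormal sub-Riemannian geodesics: Morse index and rigidity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996), 635--690.
\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.
\bibitem[Bo]{Bo} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.
\bibitem[Ch]{Ch} K.-T. Chen, \emph{Integration of paths, geometric invariants and a generalized Baker--Hausdorff formula}, Ann. of Math. 65 (1957), 163--178.
\bibitem[DIZ]{DIZ} M. Drake, A. Israel and S. Zimmerman, \emph{The Whitney extension problem in Carnot groups}, arXiv:2611.10216.
\bibitem[dPS]{dPS} \'A. del Pino and T. Shin, \emph{Microflexibility and local integrability of horizontal curves}, arXiv:2009.14518.
\bibitem[vdD]{vdD} L. van den Dries, \emph{The field of reals with a predicate for the powers of two}, Manuscripta Math. 54 (1985), 187--195.
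\bibitem[Gr]{Gr} M. Gromov, \emph{Carnot--Carath\'eodory spaces seen from within}, in Sub-Riemannian Geometry, Birkh\"auser, 1996, 79--323.
\bibitem[Ha]{Ha} E. Hakavuori, \emph{ODE trajectories as abnormal curves in Carnot groups}, J. Differential Equations 300 (2021), 458--486.
\bibitem[He]{He} M. Heins, \emph{The set of asymptotic values of an entire function}, Tolfte Skandinaviska Matematikerkongressen (Lund, 1953), 56--60.
\bibitem[JS]{JS} N. Juillet and M. Sigalotti, \emph{Pliability, or the Whitney extension theorem for curves in Carnot groups}, Anal. PDE 10 (2017), 1637--1661.
\bibitem[Ke]{Ke} A. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem[LS]{LS} S. \L ojasiewicz, Jr. and H. Sussmann, \emph{Some examples of reachable sets and optimal cost functions that fail to be subanalytic}, SIAM J. Control Optim. 23 (1985), 584--598.
\bibitem[Mi]{Mi} C. Miller, \emph{Tameness in expansions of the real field}, in Logic Colloquium '01, Lect. Notes Log. 20, 2005, 281--316.
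\bibitem[PSZ]{PSZ} A. Pinamonti, G. Speight and S. Zimmerman, \emph{A $C^m$ Whitney extension theorem for horizontal curves in the Heisenberg group}, Trans. Amer. Math. Soc. 371 (2019), 8971--8992.
\bibitem[PSZ2]{PSZ2} A. Pinamonti, G. Speight and S. Zimmerman, \emph{Higher order Whitney extension and Lusin approximation for horizontal curves in the Heisenberg group}, arXiv:2310.06953.
\bibitem[Ri]{Ri} D. Richardson, \emph{Some undecidable problems involving elementary functions of a real variable}, J. Symbolic Logic 33 (1968), 514--520.
\bibitem[SS]{SS} L. Sacchelli and M. Sigalotti, \emph{On the Whitney extension property for continuously differentiable horizontal curves in sub-Riemannian manifolds}, arXiv:1708.02795.
\bibitem[Sh]{Sh} H. Shibahara, \emph{A $C^m$ Whitney extension theorem for horizontal curves in free step $2$ Carnot groups}, arXiv:2308.01991.
\bibitem[SZ1]{SZ1} G. Speight and S. Zimmerman, \emph{A $C^{m,\omega}$ Whitney extension theorem for horizontal curves in the Heisenberg group}, arXiv:2204.03544.
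\bibitem[SZ2]{SZ2} G. Speight and S. Zimmerman, \emph{Directional pliability, Whitney extension, and Lusin approximation for curves in Carnot groups}, arXiv:2505.14678.
\bibitem[SZ3]{SZ3} G. Speight and S. Zimmerman, \emph{A Lipschitz curve in a Carnot group that is purely unrectifiable by smooth horizontal curves}, arXiv:2604.16618.
\bibitem[W]{W} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. 36 (1934), 63--89.
\bibitem[Z1]{Z1} S. Zimmerman, \emph{The Whitney extension theorem for $C^1$, horizontal curves in the Heisenberg group}, J. Geom. Anal. 28 (2018), 61--83.
\bibitem[Z2]{Z2} S. Zimmerman, \emph{Whitney's extension theorem and the finiteness principle for curves in the Heisenberg group}, Rev. Mat. Iberoam. 39 (2023), 539--562.
\end{thebibliography}

\end{document}
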